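\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rec}{rec}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Frob}{\mathrm{Frob}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
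\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[Lifts of Hilbert modular forms by counting poles]{Lifts of Hilbert modular forms by counting poles, and application to descent of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cunningham and Demb\'el\'e on lifts of Hilbert cusp forms to $\GSpin_{2g+1}$, and of its application to abelian varieties. Two of the original assertions fail for even $g$; we give counterexamples and prove sharp replacements.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix a cyclic extension $F/E$ of number fields of degree $g\ge 2$, with Galois group $G=\langle\sigma\rangle$. Consider a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$, with central character $\omega$, that does not arise by base change from a field $F'$ with $E\subseteq F'\subsetneq F$. Its automorphic induction $\Pi'=\AI(\pi)$ is a cuspidal representation of $\GL_{2g}(\A_E)$. We say that $\Pi'$ {\it descends} if it is the functorial transfer of a globally generic cuspidal representation $\Pi$ of $\GSpin_{2g+1}(\A_E)$, and we then call $\Pi$ a {\it lift} of $\pi$.

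The main result of Cunningham-Demb\'el\'e \cite[Theorem 3.3]{cd17} states that, for Hilbert cusp forms, $\Pi'$ descends if and only if $\omega$ factors through the norm. We prove it in the following form, where $\pi_i=\pi\circ\sigma^i$, and $\chi_F=\chi\circ\mathrm{N}_{F/E}$ for a Hecke character $\chi$ of $E$.

\begin{thm}\label{thm:lift}
Let $F/E$ and $\pi$ be as above.
\begin{enumerate}[(i)]
\item If $\omega=\chi_F$ for a Hecke character $\chi$ of $E$, then $\Pi'$ descends, and $\pi$ has a lift with central character $\chi$.
\item If $\omega$ is not of this form, then $\Pi'$ descends if and only if $g$ is even and $\pi_{g/2}\simeq\pi^\vee\otimes\chi_F$ for some Hecke character $\chi$ of $E$.
\end{enumerate}
\end{thm}

Part (i) is the whole of the existence statement in \cite{cd17}, with no condition at the infinite places. Part (ii) gives the converse stated there whenever $g$ is odd, and whenever $\pi_{g/2}$ is not a twist of $\pi$. The exception in (ii) does occur for Hilbert forms of parallel weight $2$ (Proposition~\ref{prop:ex1}), so the unrestricted converse is false.

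These lifts were introduced to test a conjecture of Gross \cite{gro16}, which attaches generic cuspidal representations of odd orthogonal groups to abelian varieties. We also reprove that application, \cite[Theorems 1.2 and 5.4]{cd17}. We write $\End^0=\End\otimes\Q$; the remaining terminology is recalled in Section~\ref{sec:gross}.

\begin{thm}\label{thm:gross}
Suppose moreover that $F$ is totally real, and that $\pi$ is a Hilbert automorphic representation of parallel weight $2$ with $\omega=1$ and field of rationality $L$. Suppose that $G$ preserves the Hecke orbit of $\pi$, and that an abelian variety $A/F$ is attached to $\pi$. Then:
\begin{enumerate}[(i)]
\item $L$ is cyclic of degree $g$ over a subfield $K$.
\item $\pi$ has a lift $\Pi$ with field of rationality $K$. Its Hecke orbit consists of one representation $\Pi^\kappa$ for each embedding $\kappa:K\to\C$.
\item There are a divisor $m$ of $\gcd(2,g)$ and an abelian variety $B/E$ such that $\End^0_E(B)$ is a central division algebra of dimension $m^2$ over $K$, and
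$$B\times_EF\sim A^m,\qquad L(B,s)=\prod_{\kappa}L(s-\tfrac12,\Pi^\kappa)^m .$$
We have $m=1$ if and only if the isogeny class of $A$ descends to $E$.
\end{enumerate}
\end{thm}

The statement in \cite{cd17} is this one with $m=1$.\footnote{The shift by $\frac12$ comes from our unitary normalisation. For $m=1$ we have $\dim B=g[K:\Q]$, so the dimension $g$ given in \cite[Theorem 1.2]{cd17} presupposes $K=\Q$. The level of $\pi$ is automatically $G$-invariant.} We recover it for all odd $g$, and for even $g$ in every case in which it is true. It is not always true: Proposition~\ref{prop:ex2} has $F=\Q(\sqrt6)$, $E=\Q$ and $m=2$. We do not revisit the modularity lifting arguments of \cite{cd17}.

By work of Asgari-Shahidi \cite{as14} and Hundley-Sayag \cite{hs16}, a cuspidal representation of $\GL_{2g}$ descends exactly when one of its twisted exterior square $L$-functions has a pole at $s=1$. This criterion is our starting point, as it is in \cite{cd17}, where the strategy is credited to Shahidi. The problem is to produce the pole. The argument of \cite{cd17} passes through Galois representations to obtain isobaric decompositions of $\wedge^2\Pi'$ and $\Sym^2\Pi'$, whose shape depends on the parity of $g$. It involves the tensor product and symmetric square transfers, the cuspidality of the summands, and a theorem of Takeda. For $g=2$ one can instead use theta lifts \cite{rob01,jlr12}, or express $\wedge^2\Pi'$ through the Asai transfer \cite[Proposition 3.5]{ar11}.

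Our proof needs none of this. If $\omega$ factors through the norm, it does so in exactly $g$ ways, and we multiply the $g$ corresponding $L$-functions together. The product is $\zeta_F(s)^g$ times Rankin-Selberg $L$-functions, so it has a pole of order at least $g$. Each of the $g$ factors has at most a simple pole, so all of them have one. The same product gives the converse. The underlying device is Artin's factorisation of $L$-functions in a cyclic extension. It is applied to Rankin-Selberg $L$-functions in \cite[Chapter 3]{ac89}, and base change is applied to twisted exterior squares in an argument of Ramakrishnan included in \cite{sha97}.

For Theorem~\ref{thm:gross} we study the endomorphisms of the Weil restriction of $A$, following Ribet \cite{rib04} and \cite{cd17}. The proof of part (i) is the one in \cite{cd17}, and the induced representations that we use are studied more generally by Florit-Pacetti \cite{fp24}. For $g=m=2$ and $K=\Q$, the variety $B$ is a fake abelian surface in the sense of Boxer-Calegari-Gee-Pilloni. Our example adapts their construction \cite[\S10.4]{bcgp21}.

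Section~\ref{sec:gln} states the automorphic results that we quote; no result of \cite{cd17} is used. Theorem~\ref{thm:lift} is proved in Section~\ref{sec:lifts}, and Theorem~\ref{thm:gross} in Sections~\ref{sec:descent} and~\ref{sec:gross}. Section~\ref{sec:examples} contains the two counterexamples, on which the proofs do not depend.

\section{\bf Background on automorphic representations of $\GL_n$}\label{sec:gln}

Twisting $\pi$ by $|\det|^r$ twists $\Pi'$ and its descents accordingly, and multiplies $\omega$ and $\chi$ by $|\cdot|^{2r}$. This does not affect Theorem~\ref{thm:lift}, so we take $\pi$ unitary. The characters $\chi$ in that theorem, and the central character of any lift, are then unitary as well. From now on all cuspidal representations and Hecke characters are unitary.

We let $S$ be a finite set of places of $E$ containing the infinite places and those at which $F/E$ or any representation under discussion ramifies. The notation $L^S$ omits the Euler factors in or above $S$. We identify the dual group $\widehat G$ with the group of the $g$ Hecke characters $\eta$ of $E$ such that $\eta_F=1$.

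\subsection{Automorphic induction}
By cyclic descent in prime degree \cite{lan80}, our hypothesis on $\pi$ says exactly that $\pi_0,\dots,\pi_{g-1}$ are pairwise non-isomorphic. Let $\rec$ be the local Langlands correspondence.

\begin{thm}[Arthur-Clozel \cite{ac89}, Henniart \cite{hen01,hen12}]\label{thm:ai}
For every such $\pi$ there is a unique cuspidal representation $\Pi'=\AI(\pi)$ of $\GL_{2g}(\A_E)$ such that
$$\rec(\Pi'_v)=\bigoplus_{w\mid v}\Ind_{W_{F_w}}^{W_{E_v}}\rec(\pi_w)$$
at all finite places $v$. The fibres of $\pi\mapsto\AI(\pi)$ are the $G$-orbits.
\end{thm}

Let $v\notin S$, and let $w\mid v$ have residue degree $f$. Write $t_v$ and $t_{i,w}$ for the Satake parameters of $\Pi'$ at $v$ and of $\pi_i$ at $w$. Evaluating the formula above at $\Frob_v^f$, we get
\begin{equation}\label{eq:satake}
t_v^f\ \text{ is conjugate to }\ t_{0,w}\oplus\cdots\oplus t_{g-1,w}.
\end{equation}

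\subsection{Poles at $s=1$}
The $L$-functions below are meromorphic in $s$.

\begin{thm}[Jacquet-Shalika \cite{js81}, Shahidi \cite{sha81,sha97}]\label{thm:poles}
Let $\xi,\xi'$ be cuspidal representations of $\GL_n$ over a number field, and $\chi$ a Hecke character of that field.
\begin{enumerate}[(a)]
\item At $s=1$, the function $L^S(s,\xi\times\xi')$ has a simple pole if $\xi'\simeq\xi^\vee$, and a finite non-zero value otherwise.
\item Neither $L^S(s,\xi,\wedge^2\otimes\chi^{-1})$ nor $L^S(s,\xi,\Sym^2\otimes\chi^{-1})$ vanishes at $s=1$.
\end{enumerate}
\end{thm}

Let $e(\chi)$ be the order of the pole of $L^S(s,\Pi',\wedge^2\otimes\chi^{-1})$ at $s=1$. The two functions in (b) have product $L^S(s,\xi\times(\xi\otimes\chi^{-1}))$. So Theorem~\ref{thm:poles} gives
\begin{equation}\label{eq:01}
e(\chi)\in\{0,1\}\quad\text{for every Hecke character $\chi$ of $E$.}
\end{equation}

\subsection{Descent to $\GSpin_{2g+1}$}
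Transfer refers to the inclusion of dual groups $\GSp_{2g}(\C)\subset\GL_{2g}(\C)$, applied to the Satake parameters at almost all places.

\begin{thm}[Asgari-Shahidi \cite{as14}, Hundley-Sayag \cite{hs16}]\label{thm:criterion}
A cuspidal representation $\xi$ of $\GL_{2g}(\A_E)$ is the transfer of a globally generic cuspidal representation of $\GSpin_{2g+1}(\A_E)$ with central character $\chi$ if and only if $L^S(s,\xi,\wedge^2\otimes\chi^{-1})$ has a pole at $s=1$.
\end{thm}

\section{\bf Lifts to $\GSpin_{2g+1}$}\label{sec:lifts}

This section proves Theorem~\ref{thm:lift}. Let $\omega_i$ be the central character of $\pi_i$. The indices $i,j$ run from $0$ to $g-1$.

\begin{lem}\label{lem:product}
For every Hecke character $\chi$ of $E$, we have
$$\prod_{\eta\in\widehat G}L^S\big(s,\Pi',\wedge^2\otimes(\chi\eta)^{-1}\big)
=\prod_{i}L^S(s,\omega_i\chi_F^{-1})\prod_{i<j}L^S\big(s,\pi_i\times(\pi_j\otimes\chi_F^{-1})\big).$$
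\end{lem}

\begin{proof}
Fix $v\notin S$, of residue degree $f$ in $F$, and write $\chi(v)$ for the value of $\chi$ at a uniformiser. There are $g/f$ places $w\mid v$, and they satisfy $q_w=q_v^f$ and $\chi_F(w)=\chi(v)^f$. As $\eta$ varies, $\eta(v)$ runs $g/f$ times through the $f$-th roots of unity. So, for any square matrix $M$,
$$\prod_{\eta\in\widehat G}\det\big(1-\eta(v)^{-1}Mq_v^{-s}\big)=\prod_{w\mid v}\det\big(1-M^fq_w^{-s}\big).$$
Take $M=\chi(v)^{-1}\wedge^2t_v$. By \eqref{eq:satake}, $M^f$ is conjugate to $\chi_F(w)^{-1}$ times
$$\wedge^2\Big(\bigoplus_i t_{i,w}\Big)=\bigoplus_i\det t_{i,w}\ \oplus\ \bigoplus_{i<j}t_{i,w}\otimes t_{j,w}.$$
Since $\det t_{i,w}=\omega_i(w)$, the two sides have the same Euler factor at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We take the order of the pole at $s=1$ in Lemma~\ref{lem:product}. By Theorem~\ref{thm:poles}(a), for $n=1$ and $n=2$, this gives
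\begin{equation}\label{eq:count}
\sum_{\eta\in\widehat G}e(\chi\eta)=\#\{i:\ \omega_i=\chi_F\}+\#\{i<j:\ \pi_j\simeq\pi_i^\vee\otimes\chi_F\}.
\end{equation}
As $\chi_F$ is $G$-invariant, the first term on the right is $g$ if $\omega=\chi_F$, and $0$ otherwise.

(i) If $\omega=\chi_F$, the right side is at least $g$. By \eqref{eq:01}, all $g$ terms on the left equal $1$. In particular $e(\chi)=1$, and Theorem~\ref{thm:criterion} provides the lift.

(ii) Here the first term on the right vanishes for every $\chi$. By \eqref{eq:01} and Theorem~\ref{thm:criterion}, $\Pi'$ descends if and only if the second term is positive for some $\chi$. After conjugating by $\sigma^{-i}$, this means that $\pi_d\simeq\pi^\vee\otimes\chi_F$ for some $0<d<g$. For such a $d$ we have $\pi_{2d}\simeq\pi_d^\vee\otimes\chi_F\simeq\pi$, which forces $2d=g$.
\end{proof}

\section{\bf Descent of isogeny classes}\label{sec:descent}

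Let $A/F$ be an abelian variety such that $L=\End_F^0(A)$ is a totally real field of degree $\dim A$. Fix a prime $\ell$. For almost all primes $\gp$ of $F$, let $a_\gp\in L$ be the trace of $\Frob_\gp$ on the rank two $L\otimes\Q_\ell$-module $V_\ell(A)$. We set
$$X=\Res_{F/E}(A),\qquad D=\End^0_E(X)\supseteq L.$$
We use the theorems of Faltings \cite{fal83}: over a number field, $V_\ell$ is a semisimple Galois module, its commutant is $\End^0\otimes\Q_\ell$, and it determines the isogeny class.

\begin{thm}\label{thm:isogeny}
Suppose that $\tau\in\Aut(L)$ has order $g$ and fixed field $K$, and that $a_{\sigma(\gp)}=\tau(a_\gp)$ for almost all $\gp$. Then:
\begin{enumerate}[(i)]
\item $D\simeq\mathrm{M}_{g/m}(\Delta)$, where $\Delta$ is a central division algebra of dimension $m^2$ over $K$, and $m$ divides $\gcd(2,g)$.
\item $X\sim B^{g/m}$, where $\End_E^0(B)=\Delta$ and $B\times_EF\sim A^m$.
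\item If $B'/E$ satisfies $B'\times_EF\sim A$, then $m=1$ and $B'\sim B$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $V=V_\ell\otimes\Qbar_\ell$. Then $V(A)=\bigoplus_\theta\rho_\theta$, where $L$ acts on $\rho_\theta$ through the embedding $\theta:L\to\Qbar_\ell$. By Faltings, the $\rho_\theta$ are irreducible and pairwise non-isomorphic. By the hypothesis and Chebotarev's theorem, the $\sigma$-conjugate of $\rho_\theta$ is $\rho_{\theta\tau}$. So the conjugates of $\rho_\theta$ are the $g$ distinct representations $\rho_{\theta'}$ with $\theta'|_K=\theta|_K$.

By Mackey's criterion, the induction of $\rho_\theta$ to $\Gal(\Qbar/E)$ is therefore an irreducible representation $W_\kappa$, which depends only on $\kappa=\theta|_K$ and determines it. As $V(X)$ is induced from $V(A)$ \cite[\S1]{mil72}, we get
$$V(X)=\bigoplus_\kappa W_\kappa^{\,g},\qquad\text{hence}\qquad D\otimes_\Q\Qbar_\ell=\prod_\kappa\mathrm{M}_g(\Qbar_\ell).$$
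The field $K$ acts on $W_\kappa^{\,g}$ through $\kappa$, so the centre of this product is $K\otimes\Qbar_\ell$. Thus $D$ is central simple of dimension $g^2$ over $K$.

Write $D\simeq\mathrm{M}_{g/m}(\Delta)$ with $\Delta$ a division algebra. Then $X\sim B^{g/m}$ with $B$ simple and $\End^0_E(B)=\Delta$. The centre of $\Delta$ is totally real, so $m\le2$ by Albert's classification \cite[\S21]{mum70}. Moreover, $V(B)=\bigoplus_\kappa W_\kappa^{\,m}$ restricts to $V(A)^m$, so $B\times_EF\sim A^m$. This proves (i) and (ii).

In (iii), the group $\Hom_E(B',X)=\Hom_F(B'\times_EF,A)$ is non-zero. So $B$ is an isogeny factor of $B'$, and $m\dim A=\dim B\le\dim B'=\dim A$.
\end{proof}

\section{\bf Application to the Gross conjecture}\label{sec:gross}

\subsection{Hecke orbits and fields of rationality}
The group $\Aut(\C)$ acts on representations of $\GL_n$ over the finite ad\`eles by extension of scalars. The {\it field of rationality} of a cuspidal representation is the fixed field of the stabiliser of its finite part. Its {\it Hecke orbit} is the set of cuspidal representations whose finite parts are $\Aut(\C)$-conjugate to its own.

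Let $\pi$ be as in Theorem~\ref{thm:gross}. By \cite{shi78,clo90}, $L$ is the totally real number field generated by the Hecke eigenvalues $a_\gp$. The Hecke orbit consists of pairwise distinct Hilbert representations $\pi^\theta$, one for each $\theta:L\to\C$, with eigenvalues $\theta(a_\gp)$ and trivial central character. As in \cite[\S\S5, 7]{cd17}, an abelian variety $A/F$ is {\it attached} to $\pi$, in the sense of Eichler-Shimura, if it has dimension $[L:\Q]$, endomorphism algebra $L$ and Frobenius traces $a_\gp$, and if $L(A,s)=\prod_\theta L(s-\frac12,\pi^\theta)$ place by place. Here $L$-functions are Euler products over all finite places.

A lift $\Pi$ with trivial central character is a representation of $\SO_{2g+1}(\A_E)$. By Jiang-Soudry \cite{js03,js04}, it is determined by its transfer $\Pi'$, and $L(s,\Pi_v)=L(s,\Pi'_v)$ for every $v$. As in the proof of \cite[Theorem 5.4]{cd17}, the field of rationality and the Hecke orbit of $\Pi$ are understood through its transfer.

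Finally, for even $n$, the local map $\xi\mapsto\rec(\xi\otimes|\det|^{-1/2})$ on representations of $\GL_n$ commutes with $\Aut(\C)$ \cite[\S7]{hen01}. So does induction of Weil-Deligne representations. Hence, by Theorem~\ref{thm:ai}, $\AI$ commutes with the action of $\Aut(\C)$ on finite parts.

\subsection{Lifts and Galois descent}

\begin{proof}[Proof of Theorem~\ref{thm:gross}]
(i) By assumption, $\pi\circ\sigma\simeq\pi^\tau$ for an embedding $\tau:L\to\C$. The two sides have fields of rationality $L$ and $\tau(L)$, so $\tau\in\Aut(L)$. We have $a_{\sigma(\gp)}=\tau(a_\gp)$ for almost all $\gp$, and hence
\begin{equation}\label{eq:orbit}
\pi^\theta\circ\sigma^i\simeq\pi^{\theta\tau^i}\quad\text{for all $\theta$ and $i$.}
\end{equation}
Since $\pi$ has exactly $g$ conjugates, $\tau$ has order $g$. Let $K$ be its fixed field.

(ii) By \eqref{eq:orbit}, each $\pi^\theta$ has $g$ distinct conjugates. So Theorem~\ref{thm:lift}(i) gives it a lift with trivial central character. By \eqref{eq:orbit} and Theorem~\ref{thm:ai}, we have $\AI(\pi^\theta)\simeq\AI(\pi^{\theta'})$ if and only if $\theta|_K=\theta'|_K$. We may thus denote the lift by $\Pi^\kappa$, where $\kappa=\theta|_K$. An element of $\Aut(\C)$ extending $\theta$ carries the finite part of $\AI(\pi)$ to that of $\AI(\pi^\theta)$. So the stabiliser is $\Aut(\C/K)$, and the Hecke orbit of $\Pi$ is $\{\Pi^\kappa\}$.

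(iii) Theorem~\ref{thm:isogeny} provides $B$ and $m$, and proves everything but the formula for $L(B,s)$. Weil restriction \cite[\S1]{mil72} and automorphic induction preserve $L$-functions, so
$$L(B,s)^{g/m}=L(X,s)=L(A,s)=\prod_\theta L(s-\tfrac12,\pi^\theta)=\prod_\kappa L(s-\tfrac12,\Pi^\kappa)^g.$$
These equalities hold at each finite place $v$ of $E$. The local factors are power series in $q_v^{-s}$ with constant term $1$, so we may take $(g/m)$-th roots.
\end{proof}

\section{\bf Examples}\label{sec:examples}

We now show that the exceptional cases in both theorems occur, with $E=\Q$ and $g=2$. A classical newform without CM remains cuspidal over a quadratic field. Two such forms have the same base change only if they agree up to a twist by the character of that field \cite{lan80}.

\subsection{An example over $\Q(\sqrt{229})$}
The field $F=\Q(\sqrt{229})$ has class number $3$. Let $\mu$ be a non-trivial character of its class group, and let $\xi$ be the representation of $\GL_2(\A_\Q)$ generated by the newform of weight $2$ and level $11$.

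\begin{prop}\label{prop:ex1}
The cuspidal Hilbert representation $\pi=\BC_{F/\Q}(\xi)\otimes\mu$ is not a base change, and its central character does not factor through the norm. Nevertheless, $\AI(\pi)$ descends to $\GSpin_5(\A_\Q)$.
\end{prop}

\begin{proof}
The group $G$ acts on ideal classes by inversion, so $\mu\circ\sigma=\mu^{-1}$. The character $\omega=\mu^2$ has order $3$, so it is not $G$-invariant. This gives the first two claims. Since $\xi$ is self-dual, $\pi\circ\sigma\simeq\BC_{F/\Q}(\xi)\otimes\mu^{-1}\simeq\pi^\vee$. So Theorem~\ref{thm:lift}(ii) applies.
\end{proof}

\begin{rem}
This reflects the familiar fact that the tensor product of a symplectic and an orthogonal representation is symplectic. The pole can be seen directly: if $\delta$ is the character of $F/\Q$, then
$$L^S(s,\Pi',\wedge^2)=\zeta^S(s)\,L^S(s,\mu)\,L^S(s,\xi,\Sym^2\otimes\delta).$$
The proof of \cite[Lemma 3.2]{cd17} takes the tensor product of $\pi$ and $\pi\circ\sigma$ to be cuspidal, which is not the case here.
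\end{rem}

\subsection{An example over $\Q(\sqrt6)$}
The new subspace of $S_2(\Gamma_0(81))$ is spanned by a newform $h=q+\sqrt3\,q^2+q^4+\cdots$, with coefficients in $L=\Q(\sqrt3)$, and its conjugate $h^\tau$ \cite[81.2.a.a]{lmfdb}. The old subspace comes from the elliptic curve $X_0(27)$.

Let $\psi$ be the character of $\Q(\sqrt{-3})$. The twist $h\otimes\psi$ is a normalised eigenform on $\Gamma_0(81)$ with $T_2$-eigenvalue $-\sqrt3$, so $h\otimes\psi=h^\tau$. In particular $h\otimes\psi\neq h$. Since $\psi$ is the only quadratic Dirichlet character unramified outside $3$, the form $h$ has no CM.

Let $A_h/\Q$ be the abelian surface attached to $h$. We recall Shimura's twisting operator \cite{shi73}. The translation $t:z\mapsto z+\frac13$ normalises $\Gamma_0(81)$, and $u=t-t^{-1}$ acts on cusp forms by
$$\sum c_nq^n\longmapsto\sqrt{-3}\,\sum\psi(n)c_nq^n.$$
It sends $h$ to $\sqrt{-3}\,h^\tau$ and $h^\tau$ to $\sqrt{-3}\,h$, so it defines an element of $\End^0_{\Qbar}(A_h)$. From the action on differentials we read off that, on $A_h$,
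\begin{equation}\label{eq:u}
T_2^2=3,\qquad u^2=-3,\qquad uT_2=-T_2u,\qquad{}^\gamma u=\psi(\gamma)u
\end{equation}
for $\gamma\in\Gal(\Qbar/\Q)$. As $h$ has no CM, we have $\End^0_{\Qbar}(A_h)=L\oplus Lu$ \cite[\S5]{rib80}.

Now let $F=\Q(\sqrt6)$ and $\alpha=2+\sqrt6$, so that $\alpha\,\sigma(\alpha)=-2$. Let $\mu$ be the character of $F(\sqrt\alpha)/F$. Put $\pi=\BC_{F/\Q}(h)\otimes\mu$, and let $A$ be the quadratic twist of $A_h\times_\Q F$ by $\mu$.

\begin{prop}\label{prop:ex2}
The pair $(\pi,A)$ satisfies the hypotheses of Theorem~\ref{thm:gross}, with $L=\Q(\sqrt3)$ and $K=\Q$. The algebra $D$ is the quaternion division algebra $(3,3)_\Q$. Hence no abelian variety $B'/\Q$ satisfies $B'\times_\Q F\sim A$.
\end{prop}

\begin{proof}
The representation $\pi$ is cuspidal, of parallel weight $2$, with trivial central character. Since $F(\sqrt{-2})=F(\sqrt{-3})$, we have $\mu\circ\sigma=\mu\psi_F$. Hence
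$$\pi\circ\sigma\simeq\BC_{F/\Q}(h\otimes\psi)\otimes\mu\simeq\pi^\tau.$$
This is not isomorphic to $\pi$, because $h$ has no CM. So $\pi$ is not a base change, its field of rationality is $L$, and $G$ preserves its Hecke orbit. By \eqref{eq:u}, we have $\End_F^0(A)=\End^0_F(A_h)=L$. The Frobenius traces and Euler factors of $A$ are the required ones, by local-global compatibility for $A_h$ \cite{car86}. So $A$ is attached to $\pi$.

The variety $X=\Res_{F/\Q}(A)$ is the twist of $A_h^2$ by the Galois module
$$W=\Ind\mu=\Z\sqrt\alpha\oplus\Z\sqrt{\sigma(\alpha)}.$$
So $D$ is the algebra of Galois invariants in $\End(W)\otimes\End^0_{\Qbar}(A_h)$. The Galois group acts on $W$ by signed permutation matrices. The sign of the permutation is the character of $\Q(\sqrt6)$. The product of the two signs is the action on $\sqrt\alpha\sqrt{\sigma(\alpha)}$, which is the character of $\Q(\sqrt{-2})$. Therefore $\det W=\psi$.

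Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\End(W)$. For every orthogonal $2\times2$ matrix $r$, we have $rJr^{-1}=\det(r)J$. So Galois acts on $J$ through $\psi$, as it does on $u$. Thus $x=1\otimes T_2$ and $y=J\otimes u$ lie in $D$, and \eqref{eq:u} gives
$$x^2=3,\qquad y^2=3,\qquad xy=-yx.$$
By Theorem~\ref{thm:isogeny}(i), $D$ has dimension $4$, so $D=(3,3)_\Q$. This is a division algebra, since $3$ is not a sum of two rational squares. So $m=2$, and Theorem~\ref{thm:isogeny}(iii) gives the last assertion.
\end{proof}

\begin{rem}
The algebra $(3,3)_\Q$ is indefinite. The proof of \cite[Theorem 4.2]{cd17} excludes only totally definite division algebras, which is how this case escapes it.
\end{rem}

\end{document}
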